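\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Tb}{\mathbf T_\beta^+}
\newcommand{\msX}{\mathscr X}
\newcommand{\msY}{\mathscr Y}
\newcommand{\Jf}{\mathfrak J}
\newcommand{\SBB}{\mathrm{SBB}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\title{The Schr\"odinger--Bass Bridge without Second Moments:\\ Duality, Attainment and Sharp Thresholds}
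\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger--Bass bridge problem between arbitrary probability measures on $\R^d$, for all values of its parameters. Strong duality holds with no assumption. The value is finite exactly when the marginals are at finite quadratic Wasserstein distance, and in this whole range the primal and dual problems have unique solutions, described by the Schr\"odinger--Bass system. Earlier results required finite second moments.

The system is meaningful even when the value is infinite, and we find the exact moment conditions for its well-posedness. It is uniquely solvable for all initial laws with a moment of order $q$ and all terminal laws with a moment of order $p$ if and only if $p\ge1$ and either $d=1$ or $\max(p,q)\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

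Two basic structure theorems of optimal transport need no moment condition. By McCann's theorem \cite{McC}, an absolutely continuous probability measure is pushed onto any other probability measure by a unique gradient of a convex function, whether or not the transport cost is finite. Likewise, the Schr\"odinger system for the heat kernel is uniquely solvable for arbitrary marginals, see \cite{Beu,GNB}. Martingale transport behaves differently: in dimension $d\ge2$, Beiglb\"ock, Hasenbichler \& Pammer \cite{BHP} recently found two distinct Bass martingales with the same marginals.

The Schr\"odinger--Bass bridge (SBB) problem lies between the Schr\"odinger and Bass problems. One transports $\mu_0$ to $\mu_T$ by an It\^o process, paying for the drift and, with a weight $\beta>0$, for the distance of the volatility from the identity. For marginals with finite second moments, Henry-Labord\`ere, Loeper, Mazhar, Pham \& Touzi \cite[Theorem 3.1]{HLMPT} proved strong duality. When $\beta T>1$, they also obtained primal and dual optimisers and described them through the SBB system. Hasenbichler, Pammer \& Thonhauser \cite{HPT} removed the restriction $\beta T>1$ and proved uniqueness by weak transport methods, again under finite second moments. Here we determine what remains true without this assumption.

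The obstacle is that the dual potentials grow quadratically, so that they are in general not integrable against the marginals. The dual objective is then unavailable as a source of compactness, and two solutions can no longer be compared by integrating the difference of their potentials. We work instead with the system itself, through estimates which involve only conditional first moments.

Our first main result extends the duality and attainment theory to its largest possible range. Duality holds for every pair of probability measures. The value is finite if and only if $\Wc_2(\mu_0,\mu_T)<\infty$, a condition which allows both marginals to have arbitrarily heavy tails. In that case, both optimisers exist, are unique, and are given by the unique finite-energy solution of the SBB system.

Our second main result answers the question suggested by McCann's theorem: is the SBB system uniquely solvable for all marginals? It is not, and we identify the thresholds. A first moment of $\mu_T$ guarantees existence for every $\mu_0$, and nothing less does. Uniqueness then holds on the line, and in any dimension when one of the two marginals has a second moment. For $d\ge2$ and every $p<2$, it fails for some marginals with finite moments of order $p$.

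From \cite{HLMPT} we borrow the Moreau reduction of the dual problem, the Gaussian computation \eqref{square}, and the auxiliary process of Lemma \ref{lem:verif}. Our planar counterexample exploits the phenomenon discovered in \cite{BHP}, that the Jensen gap of a non-integrable convex function is not determined by the marginals. The construction is different, as it has to reach every exponent below $2$.

Section \ref{sec:SBB} sets up the problem, its duals and the system, and Section \ref{sec:main} contains the statements. Section \ref{sec:verif} builds the bridge attached to a potential and proves a verification lemma. Attainment and duality are derived in Section \ref{sec:attain}. Section \ref{sec:system} treats existence and uniqueness for the system, and Section \ref{sec:counter} gives the counterexamples.

\section{Schr\"odinger--Bass transport between arbitrary marginals}\label{sec:SBB}

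\subsection{Problem formulation}

Fix $\beta,T>0$. Let $\Pc$ be the set of Borel probability measures on $\R^d$, and $\Pc_p$ the subset of those with a finite moment of order $p\ge0$. We write $\Wc_2(\mu_0,\mu_T)^2\in[0,\infty]$ for the infimum of $\int|x'-x|^2\,\dd\pi$ over all couplings $\pi$ of $\mu_0$ and $\mu_T$. Relative entropy is denoted by $H$, convex conjugation by ${}^*$, and the centred Gaussian law with covariance $sI_d$, or its density, by $\Nc_s$.

A process $X$ on a filtered standard probability space with a Brownian motion $W$ is \emph{admissible} if
\[
X_t=X_0+\int_0^t\alpha_s\,\dd s+\int_0^t\sigma_s\,\dd W_s,\qquad 0\le t\le T,
\]
with progressively measurable $(\alpha,\sigma)$ valued in $\R^d\times\R^{d\times d}$. For $\mu_0,\mu_T\in\Pc$, set
\[
\SBB(\mu_0,\mu_T):=\inf_{X_0\sim\mu_0,\ X_T\sim\mu_T}J(X),\qquad
J(X):=\E\int_0^T\Big(\frac12|\alpha_t|^2+\frac\beta2|\sigma_t-I_d|^2\Big)\dd t .
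\]
In \cite{HLMPT}, the coefficients are required to be adapted to $X$, with $\sigma$ symmetric and nonnegative. All our optimisers have these properties, so the results hold in that formulation too.

The It\^o isometry, and the linear interpolation of a coupling, give
\begin{equation}\label{finite}
\E|X_T-X_0|^2\le C\big(1+J(X)\big),\qquad
\SBB(\mu_0,\mu_T)\le\frac{\Wc_2(\mu_0,\mu_T)^2}{2T}+\frac{\beta dT}2,
\end{equation}
with $C=C(\beta,T,d)$. Hence $\SBB$ is finite if and only if $\Wc_2$ is.

\subsection{Dual potential maps}

Let $\Tb[\phi](x):=\inf_y\{\phi(y)+\frac\beta2|x-y|^2\}$ and $u_s^\phi:=\log(\Nc_s*e^\phi)$. We denote by $\Cc$ the set of maps $\phi:\R^d\to\R$ such that
\[
F:=\tfrac12|\cdot|^2+\tfrac1\beta\phi\ \text{ is convex,}\qquad\text{and}\qquad u_T^\phi\not\equiv+\infty .
\]
For $\phi\in\Cc$ we put $\psi^\phi:=\Tb[\phi]$ and $v_t^\phi:=\Tb[u^\phi_{T-t}]$, and we usually drop the superscript. The map $\psi=\frac\beta2|\cdot|^2-\beta F^*$ may take the value $-\infty$.

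The following variables are used throughout:
\[
\theta:=1+\beta T,\qquad \tau:=\frac T\theta,\qquad \kappa:=\theta(\theta-1),\qquad
G(a):=\frac1\beta\log\int e^{\beta F(a+z)}\Nc_\tau(\dd z).
\]
The map $G$ is convex by H\"older's inequality and lower semicontinuous by Fatou's lemma. Completing the square, we find
\begin{equation}\label{square}
u_T(\theta a)=\beta G(a)-\frac{\beta\theta}2|a|^2-\frac d2\log\theta .
\end{equation}
Moreover, when $G(a)<\infty$,
\[
\rho_a(z):=e^{\beta(F(z)-G(a))}\Nc_\tau(z-a)=e^{\phi(z)-u_T(\theta a)}\Nc_T(z-\theta a)
\]
is a probability density. We set $K_a:=\nabla F\#\rho_a$ and $M_a:=K_a(|\cdot|)$, and we write $\bar K_a$ for the mean of $K_a$ when $M_a<\infty$.

By \eqref{square}, the minimisation defining $v_0(x)$ amounts to that of the strongly convex map $a\mapsto G(a)+\frac\kappa2|a|^2-\theta x\cdot a$. Therefore $v_0$ is finite, and the minimiser in $v_0(x)$ is a unique point $\msY_0(x)=\theta w(x)$, where $w(x)$ is characterised by
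\begin{equation}\label{resolvent}
b(x):=\theta x-\kappa w(x)\in\partial G(w(x)).
\end{equation}
Let $g(x):=G(w(x))$. The monotonicity of $\partial G$ and the subgradient inequality give
\begin{equation}\label{lip}
\begin{split}
|b(x)-b(x')|^2+\kappa^2|w(x)-w(x')|^2&\le\theta^2|x-x'|^2,\\
|g(x)-g(x')|&\le\big(|b(x)|+|b(x')|\big)\,|w(x)-w(x')| .
\end{split}
\end{equation}

\subsection{Dual problems}

For a reward $\psi$, let $V_0^\psi(x)$ be the supremum of $\E[\psi(X_T)]-J(X)$ over admissible $X$ with $X_0=x$ and $J(X)<\infty$. In the absence of moments, we formulate the two dual problems of \cite{HLMPT} with bounded potentials:
\[
\Vc(\mu_0,\mu_T):=\sup_{\psi\in C_b}\mu_T(\psi)-\mu_0(V_0^\psi),\qquad
\Vc_{\rm red}(\mu_0,\mu_T):=\sup_{\phi\in\Cc\cap C_b}\mu_T(\psi^\phi)-\mu_0(v_0^\phi).
\]
Attainment requires unbounded potentials. To handle them, we use an observation which goes back to Simons \cite{Sim}.

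\begin{lemma}\label{lem:simons}
Let $k(x,x')=h_1(x')-h_0(x)$, with $h_0$ real-valued and $h_1$ valued in $[-\infty,\infty]$, both Borel. If $\pi^1,\pi^2$ have the same marginals and both $\pi^1(k)$ and $\pi^2(k)$ exist in $[-\infty,\infty]$, then $\pi^1(k)=\pi^2(k)$.
\end{lemma}

\begin{proof}
Define $k_n$ by truncating $h_0$ and $h_1$ at $\pm n$. Then $\pi^1(k_n)=\pi^2(k_n)$, while $k_n^+\uparrow k^+$ and $k_n^-\uparrow k^-$.
\end{proof}

Lemma \ref{lem:verif} below, applied to the uniform motion from $x$ to $x'$, shows that every $\phi\in\Cc$ satisfies $\psi(x')-v_0(x)\le\frac1{2T}|x'-x|^2+\frac{\beta dT}2$. When $\Wc_2(\mu_0,\mu_T)<\infty$, we may thus define
\[
\Jf(\phi):=\int\big(\psi^\phi(x')-v_0^\phi(x)\big)\,\pi(\dd x,\dd x')\in[-\infty,\infty),\qquad \phi\in\Cc,
\]
where $\pi$ is any coupling with $\int|x'-x|^2\,\dd\pi<\infty$. By Lemma \ref{lem:simons}, the choice of $\pi$ is irrelevant. For marginals in $\Pc_2$, this is the usual objective $\mu_T(\psi^\phi)-\mu_0(v_0^\phi)$.

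\subsection{The SBB system}

We say that $\phi\in\Cc$ \emph{solves the SBB system} for $(\mu_0,\mu_T)$ if
\begin{gather}
\mu_T=\int K_{w(x)}\,\mu_0(\dd x),\tag{S1}\label{S1}\\
M_{w(x)}<\infty\quad\text{and}\quad\bar K_{w(x)}=b(x),\qquad\text{for $\mu_0$-a.e. }x.\tag{S2}\label{S2}
\end{gather}
Potentials which differ by a constant are identified. With $\msX_T:=\nabla F$, condition \eqref{S1} is the system of \cite{HLMPT}:
\[
\frac{\dd\,\msY_0\#\mu_0}{\dd\nu_0}=e^{u_T},\qquad m_T=e^\phi\,(\Nc_T*\nu_0),\qquad\mu_T=\msX_T\#m_T .
\]
Condition \eqref{S2} is the precise form of the initial relation $x=y+\frac1\beta\nabla u_T(y)$ at $y=\msY_0(x)$. We shall see that it is automatic when $y$ is interior to $\{u_T<\infty\}$, and that it is necessary for optimality. A solution has \emph{finite energy} if $\nabla\phi\in L^2(m_T)$.

Let $\mathbf R_y$ be the Wiener measure started from $y$, and let $\Q_y:=e^{\phi(Y_T)-u_T(y)}\,\mathbf R_y$, where $Y$ is the canonical process. The \emph{bridge} $X=X^\phi$ of a solution is obtained by drawing $X_0\sim\mu_0$, then $Y$ with conditional law $\Q_{\msY_0(X_0)}$, and setting
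\[
X_t:=\msX_t(Y_t),\quad 0<t\le T,\qquad\text{where}\quad\msX_t:={\rm id}+\tfrac1\beta\nabla u_{T-t}.
\]
Given $X_0=x$, the laws of $Y_T$ and $X_T$ are $\rho_{w(x)}$ and $K_{w(x)}$. In particular $X_T\sim\mu_T$ and $\E[X_T|X_0]=b(X_0)$.

\section{Main results}\label{sec:main}

Both theorems hold for all $\beta,T>0$.

\begin{theorem}\label{thm:1}
Let $\mu_0,\mu_T\in\Pc$ be arbitrary. Then:

\smallskip\noindent{\rm (i)} $\SBB=\Vc=\Vc_{\rm red}\in[0,\infty]$ at $(\mu_0,\mu_T)$, and this value is finite if and only if $\Wc_2(\mu_0,\mu_T)<\infty$.

\smallskip\noindent{\rm (ii)} Whenever the value is finite:
\begin{itemize}
\item[\rm(a)] The SBB system has exactly one solution $\hat\phi$ of finite energy.
\item[\rm(b)] $\hat\phi$ is the unique maximiser of $\Jf$ over $\Cc$, and $\Jf(\hat\phi)=\SBB(\mu_0,\mu_T)$. The potential $\hat\psi:=\Tb[\hat\phi]$ satisfies $V_0^{\hat\psi}=v_0^{\hat\phi}$, $\mu_0$-a.e.
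\item[\rm(c)] The primal problem has a solution, which is unique in law. It is the bridge $X^{\hat\phi}$, and its coefficients are
\begin{equation}\label{feedback}
\alpha_t=\nabla v_t(X_t),\qquad\sigma_t=\big(I_d-\tfrac1\beta D^2v_t(X_t)\big)^{-1},\qquad0<t<T.
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:2}
{\rm (i)} If $\mu_T\in\Pc_1$, the SBB system has a solution for every $\mu_0\in\Pc$. If $\mu_T\notin\Pc_1$, it has no solution for any finitely supported $\mu_0$.

\smallskip\noindent{\rm (ii)} Let $\mu_T\in\Pc_1$, and assume that $\mu_T\in\Pc_2$, or $\mu_0\in\Pc_2$, or $d=1$. Then the solution $\phi$ is unique. Moreover, if $\phi_n$ is a solution for $(\mu_0^n,\mu_T^n)$, where $\mu_0^n\to\mu_0$ weakly and $\mu_T^n\to\mu_T$ in $\Wc_1$, then $\phi_n-\phi_n(0)\to\phi-\phi(0)$ locally uniformly.

\smallskip\noindent{\rm (iii)} For every $d\ge2$ and $p\in[1,2)$, there are $\mu_0,\mu_T\in\Pc_p$ for which the system has two solutions whose bridges have different laws.

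\smallskip\noindent{\rm (iv)} For $d=1$, there is $\mu\in\bigcap_{p<1}\Pc_p$ such that the system for $(\mu,\mu)$ has a solution of infinite energy, in addition to the solution of Theorem \ref{thm:1}.

\smallskip
Consequently, for $p,q\ge0$, the SBB system has exactly one solution for every $(\mu_0,\mu_T)\in\Pc_q\times\Pc_p$ if and only if
\[
p\ge1\qquad\text{and}\qquad\big(\,d=1\ \text{ or }\ \max(p,q)\ge2\,\big).
\]
\end{theorem}

Theorem \ref{thm:1} is proved in Sections \ref{sec:verif} and \ref{sec:attain}, and Theorem \ref{thm:2} in Sections \ref{sec:system} and \ref{sec:counter}. A few comments are in order.
\begin{itemize}
\item For marginals in $\Pc_2$, Theorem \ref{thm:1} is essentially due to \cite{HLMPT,HPT}. Our proof does not use their results. By Theorem \ref{thm:2} (iv), the finite-energy requirement in Theorem \ref{thm:1} (ii-a) cannot be dropped.
\item If $\mu_0\in\Pc_2$ and $\mu_T\in\Pc_1\setminus\Pc_2$, every transport has infinite cost. Theorem \ref{thm:2} still singles out one bridge, whose potential is the limit of the optimal potentials of any approximation as in (ii).
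\item Theorem \ref{thm:2} is sharp in terms of moment classes. We do not characterise the individual pairs with $\mu_T\notin\Pc_1$ and $\Wc_2(\mu_0,\mu_T)=\infty$ for which a solution exists.
\end{itemize}

\section{Verification}\label{sec:verif}

We begin with the estimates which replace the integrability of the potentials.

\begin{lemma}\label{lem:est}
Let $\phi\in\Cc$ and $G(a)<\infty$.

\smallskip\noindent{\rm (i)} We have $\int|z-a|\,\rho_a(\dd z)\le1+\tau d+\beta\tau M_a$. If $M_a<\infty$, then
\begin{equation}\label{mean}
\bar K_a\in\partial G(a)\qquad\text{and}\qquad\rho_a(\nabla\phi)=\beta\big(\theta^{-1}\bar K_a-a\big).
\end{equation}
If $a$ is interior to $\{G<\infty\}$, then $M_a<\infty$ and $\bar K_a=\nabla G(a)$.

\smallskip\noindent{\rm (ii)} The map $\Gamma_a(x'):=F^*(x')-\frac{\beta\tau}2|x'|^2-a\cdot x'+G(a)$ is nonnegative, and for some $C=C(\beta,T,d)$,
\begin{equation}\label{gap}
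K_a(\Gamma_a)\le C(1+M_a),\qquad F(z)\le G(a)+\frac{|z-a|^2}{2\beta\tau}\quad\text{for all }z.
\end{equation}
\end{lemma}

\begin{proof}
(i) The density $\rho_a$ is locally Lipschitz, with $\nabla\rho_a=(\beta\nabla F-\frac{z-a}\tau)\rho_a$. Let $\xi(z):=(z-a)/\sqrt{1+|z-a|^2}$, and let $\chi$ be a smooth cutoff with values in $[0,1]$, nonincreasing in $|z-a|$. Then ${\rm div}(\chi\xi)\le d$, so that
\[
\int\chi\,\xi\cdot\Big(\frac{z-a}\tau-\beta\nabla F\Big)\dd\rho_a\le d .
\]
As $|\xi|\le1$ and $\xi\cdot(z-a)\ge|z-a|-1$, the first bound follows by letting $\chi\uparrow1$.

If $M_a<\infty$, then $\nabla\rho_a$ is integrable and thus has zero integral. Hence the mean of $\rho_a$ is $a+\beta\tau\bar K_a$. Since $\nabla\phi=\beta(\nabla F-{\rm id})$ and $1-\beta\tau=1/\theta$, this is the identity in \eqref{mean}. Next, the convexity of $F$ gives
\[
G(a')-G(a)\ge\frac1\beta\log\int e^{\beta(a'-a)\cdot x'}K_a(\dd x'),\qquad a'\in\R^d.
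\]
By Jensen's inequality, $\bar K_a\in\partial G(a)$ when $M_a<\infty$. At an interior point, the same bound shows that $K_a$ has an exponential moment. Moreover $G$ is differentiable there, being a log-Laplace transform up to a quadratic term.

(ii) Inserting $F(z)\ge x'\cdot z-F^*(x')$ in the definition of $G(a)$ yields $\Gamma_a(x')\ge0$. For $x'=\nabla F(z)$ we have $F^*(x')=x'\cdot z-F(z)$, and Young's inequality gives
\[
0\le\beta\Gamma_a(x')\le\frac{|z-a|^2}{2\tau}-\beta\big(F(z)-G(a)\big)=-\log\big((2\pi\tau)^{d/2}\rho_a(z)\big).
\]
This proves the bound on $F$. Since the entropy of $\rho_a$ relative to the probability density proportional to $e^{-|z-a|}$ is nonnegative, $-\int\rho_a\log\rho_a\le\int|z-a|\,\dd\rho_a+\log\int e^{-|z|}\dd z$. We conclude by (i).
\end{proof}

We record three consequences of \eqref{resolvent} and Lemma \ref{lem:est} (i). First, \eqref{S2} holds at $x$ if $w(x)$ is interior to $\{G<\infty\}$. Second,
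\begin{equation}\label{criterion}
M_a<\infty\ \text{ and }\ \bar K_a+\kappa a=\theta x\quad\Longrightarrow\quad a=w(x)\text{ and \eqref{S2} holds at }x.
\end{equation}
Third, when $M_{w(x)}<\infty$, condition \eqref{S2} at $x$ is equivalent to
\begin{equation}\label{start}
\rho_{w(x)}(\nabla\phi)=\beta\big(x-\msY_0(x)\big).
\end{equation}

We shall use the following classical fact, see F\"ollmer \cite{Fol} and \cite[Chapter 7]{LS}. Let $\tilde Y=y+\int_0^\cdot\alpha_t\,\dd t+W$ with $\E\int_0^T|\alpha_t|^2\dd t<\infty$, and let $\bar\alpha_t:=\E[\alpha_t|\tilde Y_s,s\le t]$. Then $\bar\alpha$ is the drift of $\tilde Y$ in its own filtration, and
\begin{equation}\label{follmer}
H\big(\Law(\tilde Y)\,|\,\mathbf R_y\big)=\frac12\,\E\int_0^T|\bar\alpha_t|^2\,\dd t .
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $\phi$ solve the SBB system. Then $X=X^\phi$ is admissible, with coefficients \eqref{feedback}. Given $X_0$, the process $A:=\beta(X-Y)$ is a continuous martingale on $[0,T]$, and
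\begin{equation}\label{dyn}
\dd Y_t=A_t\,\dd t+\dd W_t,\qquad\dd A_t=D^2u_{T-t}(Y_t)\,\dd W_t .
\end{equation}
The cost $J(X)$ is finite if and only if $\phi$ has finite energy. In this case $\E|A_T|^2\le2(\beta+\frac1T)J(X)$, and
\begin{equation}\label{static}
J(X)=H\big(\Law(X_0,Y_T-Y_0)\,|\,\mu_0\otimes\Nc_T\big)+\frac\beta2\,\E\big|(X_T-Y_T)-(X_0-Y_0)\big|^2 .
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} By \eqref{gap}, $\phi(z)\le\frac{|z|^2}{2T}+C(1+|z|)$. Together with the convexity of $F$, this shows that $\phi$ has quadratic growth and $\nabla\phi$ has linear growth. Hence $u$ is finite and smooth on $(0,T)\times\R^d$, with $\nabla u_s=e^{-u_s}\Nc_s*(e^\phi\nabla\phi)$. By \eqref{square} with $s$ in place of $T$, we have $D^2u_s\succeq-\frac\beta{1+\beta s}I_d$. Thus, for $0<t<T$, the map $\msX_t$ is a diffeomorphism with symmetric positive definite Jacobian. Its inverse is the minimiser in $v_t$, and equals ${\rm id}-\frac1\beta\nabla v_t$.

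\step2 Fix $x$ satisfying \eqref{S2}, let $y:=\msY_0(x)$, and work under $\Q_y$. The martingale $\E[\nabla\phi(Y_T)|Y_s,s\le t]$ equals $\nabla u_{T-t}(Y_t)$ for $0<t<T$ by Bayes' rule, and $\beta(x-y)$ for $t=0$ by \eqref{start}. It therefore coincides with $A$. It is continuous on the closed interval $[0,T]$, being the ratio of two $\mathbf R_y$-martingales of the Brownian filtration.

The density process $Z_t=e^{u_{T-t}(Y_t)-u_T(y)}$ satisfies $\dd Z_t=Z_tA_t\cdot\dd Y_t$ on $(0,T)$, and hence on $[0,T]$ by continuity. Girsanov's theorem gives the first equation in \eqref{dyn}. The second one holds on $(0,T)$ by It\^o's formula. It extends to $[0,T]$ because the continuous martingale $A$ has finite quadratic variation. Consequently $X=Y+A/\beta$ is admissible, with $\alpha_t=A_t$ and $\sigma_t=D\msX_t(Y_t)$. By Step 1, this is \eqref{feedback}.

\step3 It follows that
\[
J(X)=\frac12\,\E\int_0^T|A_t|^2\dd t+\frac1{2\beta}\,\E|A_T-A_0|^2 .
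\]
As $\E|A_t|^2$ is nondecreasing and $\E|A_T|^2=\E|A_0|^2+\E|A_T-A_0|^2=m_T(|\nabla\phi|^2)$, we obtain the equivalence and the bound. Finally, \eqref{static} follows from \eqref{follmer}, since $H(\Q_y|\mathbf R_y)=H(\rho_{w(x)}|\Nc_T(\cdot-y))$.
\end{proof}

\begin{lemma}\label{lem:verif}
Let $\phi\in\Cc$, and let $X$ be admissible with $X_0=x$ and $J(X)<\infty$. Then
\[
\E[\psi(X_T)]-v_0(x)\le J(X).
\]
Equality holds if $X$ is the bridge of $\phi$ started from $x$. Conversely, equality implies that \eqref{S2} holds at $x$, that $X$ has the law of this bridge, and that $\tilde Y:=\msY_0(x)+\int_0^\cdot\alpha_t\,\dd t+W$ has law $\Q_{\msY_0(x)}$.
\end{lemma}

\begin{proof}
Let $y:=\msY_0(x)$. The process $X-\tilde Y$ is a square-integrable martingale, and $\E|X_T-\tilde Y_T|^2=|x-y|^2+\E\int_0^T|\sigma_t-I_d|^2\dd t$. Since $\phi$ has quadratic growth, $\phi(\tilde Y_T)$ is integrable, and
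\[
H(\Law(\tilde Y)|\Q_y)=H(\Law(\tilde Y)|\mathbf R_y)-\E[\phi(\tilde Y_T)]+u_T(y).
\]
Using \eqref{follmer} and $v_0(x)=u_T(y)+\frac\beta2|x-y|^2$, we get
\begin{align*}
v_0(x)+J(X)-\E[\psi(X_T)]={}&\frac12\,\E\int_0^T|\alpha_t-\bar\alpha_t|^2\dd t+H(\Law(\tilde Y)|\Q_y)\\
&+\E\Big[\phi(\tilde Y_T)+\frac\beta2|X_T-\tilde Y_T|^2-\psi(X_T)\Big].
\end{align*}
The three terms are nonnegative, and they vanish for the bridge.

Suppose that they vanish for $X$. Then $\tilde Y\sim\Q_y$ and $X_T=\nabla F(\tilde Y_T)$ a.s. Thus $K_{w(x)}\in\Pc_2$, and the martingale $X-\tilde Y$ has terminal value $\nabla\phi(\tilde Y_T)/\beta$. Taking expectations yields \eqref{start}, that is, \eqref{S2}. Let $A$ be the process of Lemma \ref{lem:bridge} built from $\tilde Y$. Then $\alpha=\bar\alpha=A$, so the Brownian motion in \eqref{dyn} is the given $W$. Hence $A$ is a square-integrable martingale in the given filtration. It has the same terminal value as $\beta(X-\tilde Y)$, and so $X=\tilde Y+A/\beta$.
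\end{proof}

\begin{proposition}\label{prop:suff}
If the SBB system has a solution $\hat\phi$ of finite energy, then all the assertions of Theorem \ref{thm:1} {\rm (ii)} hold.
\end{proposition}

\begin{proof}
Let $X$ be admissible, with marginals $\mu_0,\mu_T$ and finite cost. By \eqref{finite}, we may compute $\Jf$ with the law of $(X_0,X_T)$. Conditioning on $X_0$ and applying Lemma \ref{lem:verif}, we obtain $\Jf(\phi)\le J(X)$ for all $\phi\in\Cc$, with equality for the pair $(\hat\phi,X^{\hat\phi})$. Both members of this pair are therefore optimal, and $V_0^{\hat\psi}=v_0^{\hat\phi}$ $\mu_0$-a.e.

For any optimal $X$ and any maximiser $\phi$, equality holds in Lemma \ref{lem:verif} for $\mu_0$-a.e.\ $x$. Taking $\phi=\hat\phi$ shows that $X$ has the law of $X^{\hat\phi}$. Taking $X=X^{\hat\phi}$, we see from \eqref{S2} that $\phi$ and $\hat\phi$ have the same $b(x)$, and hence the same $y=\msY_0(x)$. They then have the same auxiliary process $\tilde Y$, hence the same $\Q_y$, so that $\phi-\hat\phi$ is constant. Finally, every finite-energy solution is a maximiser, and thus coincides with $\hat\phi$.
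\end{proof}

\section{Attainment and duality}\label{sec:attain}

We solve the system for finitely supported marginals, and then pass to the limit.

\begin{lemma}\label{lem:discrete}
If $\mu_0$ and $\mu_T$ are finitely supported, the SBB system has a solution of finite energy.
\end{lemma}

\begin{proof}
Write $\mu_0=\sum_im_i\delta_{x_i}$ and $\mu_T=\sum_jq_j\delta_{\xi_j}$, with distinct atoms and positive weights. For a vector $h=(h_j)$, let $F_h(z):=\max_j(\xi_j\cdot z-h_j)$. By dominated convergence, the corresponding $G_h(a)$ is finite and $C^1$ in $(h,a)$, with $\nabla_aG_h(a)=\bar K_a$ and $\partial_{h_j}G_h(a)=-K_a(\{\xi_j\})$. The function
\[
(h,(a_i))\longmapsto\sum_jq_jh_j+\sum_im_i\Big(G_h(a_i)+\frac\kappa2|a_i|^2-\theta x_i\cdot a_i\Big)
\]
is unchanged when a constant is added to all the $h_j$. It is coercive on $\{\sum_jq_jh_j=0\}$, since $G_h(a)\ge F_h(a)\ge\max_j(-h_j)-C|a|$. It therefore has a minimiser, at which $\sum_im_iK_{a_i}=\mu_T$ and $\bar K_{a_i}+\kappa a_i=\theta x_i$. By \eqref{criterion}, this is a solution. Its energy is finite because $m_T$ has Gaussian tails.
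\end{proof}

\begin{lemma}\label{lem:compact}
Let $\phi_n$ solve the system for $(\mu_0^n,\mu_T^n)$, where $\mu_0^n\to\mu_0$ and $\mu_T^n\to\mu_T$ weakly. Assume that for every $R$, the variables $X_T^n\mathbf 1_{\{|X_0^n|\le R\}}$ are uniformly integrable. Then, after adding constants, a subsequence of $(\phi_n)$ converges locally uniformly to a solution $\phi$ for $(\mu_0,\mu_T)$. Along it, $(X_0^n,Y_0^n,Y_T^n,X_T^n)$ converges in law to the corresponding vector of $\phi$.
\end{lemma}

\begin{proof}
{\bf 1.} Choose a ball $B_R$ with $\mu_0^n(B_R)\ge\frac12$ for all $n$. By \eqref{S2}, the integrals $\int_{B_R}|b_n|\,\dd\mu_0^n$ are bounded. By \eqref{lip}, so are $b_n(0)$ and $w_n(0)=-b_n(0)/\kappa$. Normalise $\phi_n$ by $g_n(0)=0$. Then \eqref{lip} and the Arzel\`a--Ascoli theorem provide a subsequence along which $(w_n,g_n)\to(\bar w,\bar g)$ locally uniformly.

\step2 By Lemma \ref{lem:est} (i), the expectations $\E[|Y_T^n-w_n(X_0^n)|\mathbf 1_{\{|X_0^n|\le R\}}]$ are bounded for each $R$. Hence the laws of $(X_0^n,Y_T^n,X_T^n)$ are tight. The law of $(X_0^n,Y_T^n)$ is
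\[
\mu_0^n(\dd x)\,e^{\beta(F_n(z)-g_n(x))}\Nc_\tau(z-w_n(x))\,\dd z,
\]
so tightness provides a bounded sequence $(z_n)$ with $\inf_nF_n(z_n)>-\infty$. By \eqref{gap} at $a=w_n(0)$, the $F_n$ are locally uniformly bounded from above. They are then locally uniformly bounded from below, as $F_n(z)\ge2F_n(z_n)-F_n(2z_n-z)$. Along a further subsequence, $F_n$ converges locally uniformly to a finite convex $F$, and $\nabla F_n\to\nabla F$ a.e., see \cite[Theorems 10.9 and 24.5]{Roc}.

\step3 For $\chi\in C_c(\R^{3d})$, we deduce that
\[
\E[\chi(X_0^n,Y_T^n,X_T^n)]\longrightarrow\iint\chi(x,z,\nabla F(z))\,e^{\beta(F(z)-\bar g(x))}\Nc_\tau(z-\bar w(x))\,\dd z\,\mu_0(\dd x),
\]
since the inner integrals converge uniformly in $x$. By tightness, the limit is the law of a random vector $(X_0,Y_T,X_T)$ with $X_0\sim\mu_0$ and $X_T\sim\mu_T$. Thus $G(\bar w(x))=\bar g(x)$ for $\mu_0$-a.e.\ $x$. In particular, $\phi:=\beta(F-\frac12|\cdot|^2)$ belongs to $\Cc$, and $\mu_T=\int K_{\bar w(x)}\,\mu_0(\dd x)$.

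By uniform integrability, $X_T\mathbf 1_{\{|X_0|\le R\}}$ is integrable for every $R$, and we may pass to the limit in
\[
\E\big[\chi(X_0^n)\big(X_T^n+\kappa w_n(X_0^n)-\theta X_0^n\big)\big]=0,\qquad\chi\in C_c(\R^d).
\]
Hence $M_{\bar w(x)}<\infty$ and $\bar K_{\bar w(x)}+\kappa\bar w(x)=\theta x$ for $\mu_0$-a.e.\ $x$. We conclude by \eqref{criterion}, recalling that $Y_0^n=\theta w_n(X_0^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
{\bf 1.} Suppose that $(\mu_0^n,\mu_T^n)\to(\mu_0,\mu_T)$ weakly, that each pair has a finite-energy solution $\phi_n$, and that the values $\SBB(\mu_0^n,\mu_T^n)$ are bounded. We claim that $(\mu_0,\mu_T)$ has a finite-energy solution, and that
\begin{equation}\label{lsc}
\SBB(\mu_0,\mu_T)\le\liminf_{n\to\infty}\SBB(\mu_0^n,\mu_T^n).
\end{equation}
Pass to a subsequence attaining the lower limit. By Proposition \ref{prop:suff}, the costs $J(X^{\phi_n})$ are bounded. By \eqref{finite} and Lemma \ref{lem:bridge}, $X_T^n-X_0^n$ and $X_T^n-Y_T^n$ are bounded in $L^2$. The first bound allows us to apply Lemma \ref{lem:compact}, and the second shows that the limit has finite energy. Then \eqref{lsc} follows from \eqref{static} and the joint lower semicontinuity of relative entropy.

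\step2 We prove (ii). Let $(\xi_0,\xi_T)$ be a coupling with $\E|\xi_T-\xi_0|^2<\infty$. For $t\in\{0,T\}$, let $\mu_t^n$ be the law of $n^{-1}\lfloor n\xi_t\rfloor\mathbf 1_{\{|\xi_0|+|\xi_T|\le n\}}$, where the integer part is taken coordinatewise. These laws are finitely supported and converge weakly to $\mu_t$, and the distances $\Wc_2(\mu_0^n,\mu_T^n)$ are bounded. By Lemma \ref{lem:discrete}, \eqref{finite} and Step 1, the system for $(\mu_0,\mu_T)$ has a finite-energy solution. Proposition \ref{prop:suff} completes the proof of (ii).

\step3 We turn to (i). Lemma \ref{lem:verif} gives $\Vc_{\rm red}\le\SBB$. Given $\psi\in C_b$, define
\[
\phi(z):=\sup_{x'}\Big\{\psi(x')-\frac\beta2|x'-z|^2\Big\}.
\]
Then $\phi\in\Cc\cap C_b$ and $\psi\le\psi^\phi$. At a point $z$ of differentiability, the supremum is attained at $x'=\nabla F(z)$. It follows that $\psi(x')=\psi^\phi(x')$ and that $\nabla\phi$ is bounded. As $G$ is finite, \eqref{S2} holds everywhere. The bridge of $\phi$ started from any $x$ therefore has finite cost, and satisfies $\psi(X_T)=\psi^\phi(X_T)$. By Lemma \ref{lem:verif}, it attains $V_0^\psi(x)=v_0^\phi(x)$. Hence $\Vc\le\Vc_{\rm red}$. Starting the same bridge from $\mu_0$, we also get
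\begin{equation}\label{conj}
\sup_{m\in\Pc}\big\{m(\psi)-\SBB(\mu_0,m)\big\}\ge\mu_0(V_0^\psi).
\end{equation}

The map $m\mapsto\SBB(\mu_0,m)$ is convex, since one can choose between two processes by tossing a coin at time $0$. It is finite at $m=\mu_0$, and weakly lower semicontinuous by Steps 1 and 2. Extend it by $+\infty$ to all finite signed measures, and apply the Fenchel--Moreau theorem for the pairing with $C_b$. In view of \eqref{conj}, this yields $\SBB\le\Vc$. The finiteness criterion is \eqref{finite}.
\end{proof}

\section{The system under a first moment}\label{sec:system}

\begin{proof}[Proof of Theorem \ref{thm:2} {\rm (i)}]
Let $\mu_T\in\Pc_1$. Choose finitely supported $\mu_0^n\to\mu_0$ weakly and $\mu_T^n\to\mu_T$ in $\Wc_1$. The solutions of Lemma \ref{lem:discrete} have uniformly integrable terminal values, so Lemma \ref{lem:compact} applies. Conversely, if $\mu_0$ is finitely supported, then \eqref{S1} and \eqref{S2} express $\mu_T$ as a finite mixture of laws in $\Pc_1$.
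\end{proof}

For uniqueness we decompose the map $\Gamma$ of Lemma \ref{lem:est}. Let $\phi$ be a solution with $\mu_T\in\Pc_1$. Write $\pi_x:=K_{w(x)}$ and $\pi(\dd x,\dd x'):=\mu_0(\dd x)\pi_x(\dd x')$. By \eqref{S1}, $F^*$ is finite $\mu_T$-a.e. Let $f:=G^*$. By \eqref{resolvent}, $w(x)\in\partial f(b(x))$ and $f(b(x))=w(x)\cdot b(x)-g(x)$. On $\{F^*<\infty\}$, we then have $\Gamma_{w(x)}(x')=e(x')+r(x,x')$, where
\begin{align*}
e(x')&:=F^*(x')-\tfrac{\beta\tau}2|x'|^2-f(x')=\inf_a\Gamma_a(x')\ge0,\\
r(x,x')&:=f(x')-f(b(x))-w(x)\cdot(x'-b(x))\ge0 .
\end{align*}
Using \eqref{gap} and \eqref{S2}, we obtain
\begin{equation}\label{er}
\mu_T(e)+\pi(r)\le C\big(1+\mu_T(|\cdot|)\big),\qquad\pi_x(f)=f(b(x))+\pi_x(r(x,\cdot)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2} {\rm (ii)}]
The convergence statement follows from uniqueness and Lemma \ref{lem:compact}. To prove uniqueness, let $\phi_1,\phi_2$ be two solutions, and index the above objects accordingly. Set
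\[
h:=F_2^*-F_1^*=f_2-f_1+e_2-e_1,\qquad\delta:=w_2-w_1=\kappa^{-1}(b_1-b_2).
\]

\step1 We first compare the two solutions at a fixed $x$ satisfying \eqref{S2} for both. Let
\[
\ell(x,x'):=h(x')-\delta(x)\cdot x'+g_2(x)-g_1(x)=\Gamma^2_{w_2(x)}(x')-\Gamma^1_{w_1(x)}(x').
\]
By \eqref{er}, $\ell^-\in L^1(\pi^1)$ and $\ell^+\in L^1(\pi^2)$. Consider the centred densities $\hat\rho_i(z):=\rho^i_{w_i}(w_i+z)$. For $x'=\nabla F_1(w_1+z)$, we have
\[
F_1^*(x')=x'\cdot(w_1+z)-F_1(w_1+z),\qquad F_2^*(x')\ge x'\cdot(w_2+z)-F_2(w_2+z),
\]
and hence $\beta\ell(x,x')\ge\log(\hat\rho_1/\hat\rho_2)(z)$. It follows that $\beta\pi_x^1(\ell)\ge H(\hat\rho_1|\hat\rho_2)$. By symmetry, $\pi_x^2(\ell)\le0$. Therefore, for $\mu_0$-a.e.\ $x$, the difference $D(x):=\pi_x^1(h)-\pi_x^2(h)$ is well defined in $(-\infty,\infty]$, and
\begin{equation}\label{D}
D(x)\ge\kappa|\delta(x)|^2+\tfrac1\beta H(\hat\rho_1|\hat\rho_2).
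\end{equation}
It suffices to prove that $\mu_0(D)\le0$. Indeed, \eqref{D} then gives $w_1(x)=w_2(x)$ and $\hat\rho_1=\hat\rho_2$ for some $x$, so that $F_1-F_2$ is constant.

\step2 Assume that $\mu_T\in\Pc_2$. By Jensen's inequality, $b_1,b_2\in L^2(\mu_0)$, so $\delta(x)\cdot x'$ is integrable under $\pi^1$ and $\pi^2$. Thus $k(x,x'):=h(x')+g_2(x)-g_1(x)$ satisfies $k^-\in L^1(\pi^1)$ and $k^+\in L^1(\pi^2)$. By Lemma \ref{lem:simons}, $\pi^1(k)$ and $\pi^2(k)$ are equal, and hence finite. Therefore $\mu_0(D)=0$.

\step3 Assume that $\mu_0\in\Pc_2$. By \eqref{lip}, the map $f_i\circ b_i=w_i\cdot b_i-g_i$ has quadratic growth. As $f_i$ has an affine minorant, \eqref{er} shows that $f_i\in L^1(\mu_T)$. Hence $h\in L^1(\mu_T)$, and $\mu_0(D)=0$.

\step4 Assume that $d=1$. We truncate the slopes of $f_i$, in the spirit of the argument showing that Jensen gaps on the line depend only on the marginals, see \cite[Appendix A.3]{BJ} and \cite{BHP}. Take $R$ so large that $[-R,R]$ meets the domains of $G_1$ and $G_2$, and let $\Theta$ be the projection on $[-R,R]$. The convex maps
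\[
f_i^R(x'):=\sup_{|a|\le R}\{ax'-G_i(a)\}
\]
are Lipschitz and increase to $f_i$. If $a\in\partial f_i(x')$, the supremum is attained at $\Theta(a)$, so that $\Theta(a)\in\partial f_i^R(x')$. Since $\Theta$ is nondecreasing and $1$-Lipschitz, for $x'$ in the domain of $f_i$ we have
\[
f_i^R(x')-f_i^R(b_i)-\Theta(w_i)(x'-b_i)=\int_{b_i}^{x'}\big(\Theta(f_i'(s))-\Theta(w_i)\big)\dd s\le r_i(x,x').
\]
Thus $\pi_x^i(f_i^R)\le f_i^R(b_i)+\pi_x^i(r_i)$. For $j\ne i$, the subgradient inequality gives $\pi_x^j(f_i^R)\ge f_i^R(b_i)+\Theta(w_i)(b_j-b_i)$.

Now let $h^R:=f_2^R-f_1^R+e_2-e_1$ and $D^R(x):=\pi_x^1(h^R)-\pi_x^2(h^R)$. As $h^R\in L^1(\mu_T)$, we have $\mu_0(D^R)=0$. The two previous estimates yield
\[
D^R(x)\ge\kappa\big(\Theta(w_2)-\Theta(w_1)\big)(w_2-w_1)-\sum_{i=1,2}\pi_x^i(e_i+r_i)\ge-\sum_{i=1,2}\pi_x^i(e_i+r_i).
\]
The last bound is independent of $R$, and $\mu_0$-integrable by \eqref{er}. Moreover $D^R\to D$ $\mu_0$-a.e., by monotone convergence and the finiteness of $\pi_x^i(f_i)$. Fatou's lemma gives $\mu_0(D)\le0$.
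\end{proof}

\section{Failure of uniqueness}\label{sec:counter}

In both examples, we exhibit one solution explicitly and obtain a second one, with better integrability, from an existence result. For the planar example, this result is the following.

\begin{lemma}\label{lem:order}
Let $\mu_0,\mu_T\in\Pc_1$ satisfy
\begin{equation}\label{order}
\int\Phi(\theta x)\,\mu_0(\dd x)\le\mu_T(\Phi)\qquad\text{for all Lipschitz convex }\Phi.
\end{equation}
Then the SBB system has a solution with $w\in L^2(\mu_0)$.
\end{lemma}

\begin{proof}
Let $\xi\sim\mu_0$, and let $\mu_0^n$ be the law of $\E[\xi|\mathcal G_n]$, where the finite $\sigma$-fields $\mathcal G_n$ increase to $\sigma(\xi)$. Then $\mu_0^n\to\mu_0$ weakly, and $(\mu_0^n,\mu_T)$ satisfies \eqref{order} by Jensen's inequality. Let $\phi_n$ be a solution for this pair, as provided by Theorem \ref{thm:2} (i). Since $f_n=G_n^*$ is an increasing limit of Lipschitz convex maps, \eqref{order} and \eqref{er} give
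\[
\int f_n(\theta x)\,\mu_0^n(\dd x)\le\mu_T(f_n)\le\int f_n(b_n(x))\,\mu_0^n(\dd x)+C\big(1+\mu_T(|\cdot|)\big),
\]
where the right-hand side is finite. On the other hand, $w_n(x)\in\partial f_n(b_n(x))$ and $\theta x-b_n(x)=\kappa w_n(x)$, so that $f_n(\theta x)\ge f_n(b_n(x))+\kappa|w_n(x)|^2$. Hence $\mu_0^n(|w_n|^2)$ is bounded. We conclude by Lemma \ref{lem:compact} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} {\rm (iii)}]
It is enough to treat $d=2$. Indeed, a planar solution yields a solution in $\R^d$ for the embedded marginals, by letting $F$ depend on the first two coordinates only. We construct a solution with $w\notin L^2(\mu_0)$ whose marginals satisfy \eqref{order}. Lemma \ref{lem:order} then provides a second solution, and the two bridges have different laws because $\E[X_T|X_0]=\theta X_0-\kappa w(X_0)$.

Identify $\R^2$ with $\mathbb C$. Fix $\gamma\in(p,2)$, and let $\lambda:=2+\sqrt3$, so that $\lambda+\lambda^{-1}=4$. Let $\eps\in(0,1/\beta]$, to be chosen at the end, and $L:=(\beta\eps)^{-1/2}\ge1$. All constants below are independent of $\eps$ and of the level $n$.

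\step1 \emph{Geometry.} Consider the nested equilateral triangles
\[
S_n:=\{L(-\lambda)^n\omega:\ \omega^3=1\},\quad n\ge0,\qquad S:=\bigcup_{n\ge0}S_n,
\]
and let $Z_n:=-2S_n$ for $n\ge1$. For $\zeta\in Z_n$ and $\xi\in S_m$ forming an angle $\vartheta\in[0,\pi]$,
\[
E_\zeta(\xi):=L^{-2}|\xi-\zeta|^2-3\lambda^{2n}=\lambda^{2n}+\lambda^{2m}-4\lambda^{n+m}\cos\vartheta .
\]
Here $\vartheta\in\{\frac\pi3,\pi\}$ if $m-n$ is even, and $\vartheta\in\{0,\frac{2\pi}3\}$ otherwise. Thus $E_\zeta$ vanishes at the four vertices of a kite: the two points $\xi_\pm\in S_n$ with $\vartheta=\frac\pi3$, and the points $\xi_{\rm in}\in S_{n-1}$ and $\xi_{\rm out}\in S_{n+1}$ with $\vartheta=0$. At any other point of $S$, either $\cos\vartheta<0$ or $|m-n|\ge2$. As $\lambda^2+\lambda^{-2}=14$, we get in both cases
\begin{equation}\label{far}
E_\zeta(\xi)\ge\tfrac12(\lambda^{2n}+\lambda^{2m}).
\end{equation}
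The diagonals of the kite meet at the point
\begin{equation}\label{diag}
\frac{\xi_++\xi_-}2=\frac\lambda2\,\xi_{\rm in}=\frac{\lambda^2\xi_{\rm in}+\xi_{\rm out}}{1+\lambda^2}.
\end{equation}

\step2 \emph{The first solution.} Define the finite convex map
\[
F(z):=\max_{\xi\in S}\Big\{\xi\cdot z-\frac{\beta\tau+\eps}2|\xi|^2\Big\}.
\]
Let $V_\xi$ be the closed Voronoi cell of $\xi$ in $S$. Then $\nabla F=\xi$ in the interior of $(\beta\tau+\eps)V_\xi$. Completing the square on each cell, we find that $G(\eps\zeta)<\infty$ and that $K_{\eps\zeta}(\{\xi\})$ is proportional to
\[
q_\xi\,e^{-E_\zeta(\xi)/2},\qquad q_\xi:=\Nc_\tau\big(\{z:\ \eps\zeta+\beta\tau\xi+z\in(\beta\tau+\eps)V_\xi\}\big)\le1 .
\]
If $\xi$ is a vertex of the kite, the convex set $V_\xi$ contains $\zeta$. It also contains the ball of radius $\frac12$ around $\xi$, because the points of $S$ are at mutual distance at least $1$. Hence $q_\xi\ge\Nc_\tau(B_{\beta\tau/2})$. Together with \eqref{far}, this provides constants $\eta>0$ and $C_0$ such that, for $\zeta\in Z_n$,
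\begin{equation}\label{weights}
K_{\eps\zeta}(\{\xi_\pm\})\ge\eta,\qquad K_{\eps\zeta}(|\cdot|^2)\le C_0L^2\lambda^{2n}.
\end{equation}
Set $x_\zeta:=\theta^{-1}(\bar K_{\eps\zeta}+\kappa\eps\zeta)$ and $m_n:=(\lambda^\gamma-1)\lambda^{-\gamma n}$, and define
\[
\mu_0:=\sum_{n\ge1}\frac{m_n}3\sum_{\zeta\in Z_n}\delta_{x_\zeta},\qquad
\mu_T:=\sum_{n\ge1}\frac{m_n}3\sum_{\zeta\in Z_n}K_{\eps\zeta}.
\]
By \eqref{criterion}, $w(x_\zeta)=\eps\zeta$, and $\phi:=\beta(F-\frac12|\cdot|^2)$ solves the system for $(\mu_0,\mu_T)$. Both marginals are in $\Pc_p$, by \eqref{weights} and $p<\gamma$. Since $\gamma<2$, we have $w\notin L^2(\mu_0)$.

\step3 \emph{Reduction of \eqref{order}.} Both marginals are invariant under the rotation of angle $\frac{2\pi}3$. By averaging, we may assume that $\Phi$ is invariant too, and that $\Phi(0)=0$. Then $\Phi\ge0$, and $\Phi$ takes a constant value $\Phi_n$ on $S_n$. The first identity in \eqref{diag} and convexity give $\Phi_n\ge\frac\lambda2\Phi_{n-1}$. Therefore
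\begin{equation}\label{incr}
\Delta_n:=\Phi_n-\Phi_{n-1}\ge(1-2/\lambda)\,\Phi_n\ge0,\qquad n\ge1.
\end{equation}
As $\Phi$ is Lipschitz and $\gamma>1$, the sum $\Sigma:=\sum_{n\ge1}m_n\Delta_n$ is finite.

\step4 \emph{The Jensen gap.} Let $\zeta\in Z_n$. Remove from $K_{\eps\zeta}$ the mass $\eta/2$ at each of $\xi_\pm$, and place it on $\xi_{\rm in}$ and $\xi_{\rm out}$ in the ratio $\lambda^2:1$. By \eqref{diag} and \eqref{weights}, the result is a probability measure with the same mean. Jensen's inequality for this measure reads
\[
K_{\eps\zeta}(\Phi)-\Phi(\bar K_{\eps\zeta})\ge\eta\Big(\Phi_n-\frac{\lambda^2\Phi_{n-1}+\Phi_{n+1}}{1+\lambda^2}\Big)=\frac\eta{1+\lambda^2}\big(\lambda^2\Delta_n-\Delta_{n+1}\big).
\]
We sum these inequalities, using $m_n=\lambda^\gamma m_{n+1}$ and $\Delta_1\ge0$:
\begin{equation}\label{gain}
\mu_T(\Phi)-\int\Phi(b(x))\,\mu_0(\dd x)\ge\frac{\eta\,(\lambda^2-\lambda^\gamma)}{1+\lambda^2}\,\Sigma .
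\end{equation}

\step5 \emph{The displacement of the means.} By \eqref{weights}, the points $\theta x_\zeta$ and $b(x_\zeta)=\bar K_{\eps\zeta}$ lie in the centred ball of radius $C_1L\lambda^n$, for some constant $C_1$. Their distance is $2\kappa\eps L\lambda^n$. Fix an integer $k\ge0$ with $\lambda^k\ge4C_1$. The ball of twice this radius is contained in the convex hull of $S_{n+k}$, where $0\le\Phi\le\Phi_{n+k}$. By convexity, $\Phi$ is Lipschitz on the smaller ball with constant $\Phi_{n+k}/(C_1L\lambda^n)$. In view of \eqref{incr}, we obtain $\Phi(\theta x_\zeta)-\Phi(b(x_\zeta))\le C_2\eps\Delta_{n+k}$, and then
\begin{equation}\label{loss}
\int\big(\Phi(\theta x)-\Phi(b(x))\big)\,\mu_0(\dd x)\le C_2\eps\lambda^{\gamma k}\,\Sigma .
\end{equation}
Since $\gamma<2$, the right-hand side of \eqref{loss} is at most that of \eqref{gain} when $\eps$ is small enough, independently of $\Phi$. This proves \eqref{order}.
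\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} {\rm (iv)}]
Let $z_0:=\sqrt{2\tau}$, and define the nondecreasing convex map $F$ by
\[
\beta F(z):=\frac{(z\vee z_0)^2}{2\tau}-2\log(z\vee z_0).
\]
The density $\rho_0$ is proportional to $z^{-2}$ on $[z_0,\infty)$, and $\rho_a$ is proportional to $e^{az/\tau}\rho_0$. Hence $\{G<\infty\}=(-\infty,0]$. The laws $K_a$ are carried by $[0,\infty)$, depend weakly continuously on $a\le0$, and are stochastically dominated by $K_0$. As $F'(z)\sim z/(\beta\tau)$ at $+\infty$, the law $K_0$ has all moments of order $p<1$, and infinite mean. Thus $G'(a)=\bar K_a\to\infty$ as $a\uparrow0$, so that $\partial G(0)$ is empty. It follows that $w(x)<0$ for all $x$, and \eqref{S2} holds everywhere.

The Markov kernel $x\mapsto K_{w(x)}$ is Feller and uniformly tight. By the Krylov--Bogoliubov theorem, it has an invariant law $\mu$. This law is carried by $[0,\infty)$ and stochastically dominated by $K_0$, so it belongs to $\Pc_p$ for all $p<1$. Invariance means that $\phi:=\beta(F-\frac12|\cdot|^2)$ solves the system for $(\mu,\mu)$.

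Since $b(x)=\theta x-\kappa w(x)>\theta x$ and $\mu(b)=\int x\,\mu(\dd x)$, the mean of $\mu$ is infinite. Therefore $\E[X_T-X_0|X_0]>\beta TX_0$ is not square-integrable. By \eqref{finite} and Lemma \ref{lem:bridge}, $\phi$ has infinite energy. As $\Wc_2(\mu,\mu)=0$, Theorem \ref{thm:1} provides another solution.
\end{proof}

\end{document}
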